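\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\nx}{\nabla_x}
\newcommand{\mh}{\mu^{\frac12}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\nk}{\mathcal{N}}
\newcommand{\pk}{\mathbf{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\va}{v_\eta}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\br}[1]{\left\langle#1\right\rangle}

\begin{document}

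\title[Diffusive limit with large and ill-prepared data]{Diffusive Limit of the Boltzmann Equation with In-Flow Boundary: Large and Ill-Prepared Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ouyang and Wu derived the incompressible Navier-Stokes-Fourier (INSF) system from the evolutionary Boltzmann equation with in-flow boundary, for data that are small, well-prepared and compatible. We remove all three hypotheses. In any bounded $C^3$ domain, for Lipschitz in-flow data and possibly discontinuous initial data of arbitrary size, the Boltzmann solution exists on every compact interval of the life span of the fluid solution. Its fluctuation converges in $L^2_{t,x,v}$ at the rate $\e^{\frac12}$, and this rate is optimal. If the fluid solution is global and eventually small, the result is uniform in time.

The proof needs no bound on the time derivative. It rests on a multiplier estimate for the absorption of sound by the boundary, and on an $L^q_tL^\infty_{x,v}$ estimate that controls the whole solution through its acoustic part.
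\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a gas starts from a general state and is fed through the wall of its container, it develops a Knudsen layer, an initial layer and fast sound waves. All three have the same amplitude as the limiting flow. The evolutionary theorem of Ouyang and Wu \cite[Theorem 1.2]{OW} handles the first, and its hypotheses exclude the other two. Here we justify the diffusive limit when all three are present and the flow is large. Standard notation and the quoted tools are collected in the Appendix.

\subsection{Evolutionary Problem}

Let $\Omega\subset\R^3$ be a bounded connected $C^3$ domain, convex or not, with outward normal $n$. We study the hard-sphere equation $\e\p_t\mathfrak F+v\cdot\nx\mathfrak F=\e^{-1}Q[\mathfrak F,\mathfrak F]$ with prescribed initial and in-flow values. With $\mu=(2\pi)^{-\frac32}e^{-|v|^2/2}$ and $\mathfrak F=\mu+\e\mh f$, the problem is
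\begin{align}\label{system}
\tc f:=\e\p_tf+v\cdot\nx f+\e^{-1}\lc f=\Gamma[f,f],\qquad f\big|_{t=0}=\ff_i^\e,\qquad f\big|_{\gamma_-}=\ff_b^\e .
\end{align}
For any $g$, we write its projection onto the null space $\nk$ of $\lc$ as
\begin{align*}
\pk g=\mh\Big(\rho+u\cdot v+\theta\,\frac{|v|^2-3}{2}\Big),\qquad g^\perp:=g-\pk g,\qquad p:=\rho+\theta,\qquad\vartheta:=\theta-\frac25p .
\end{align*}
We write $u[g]$, $p[g]$, etc.\ when $g$ must be specified. Functions on $\Omega$ are extended by zero to $\R^3$.

\subsubsection{Setup and Assumptions}

Let $w=\br v^4$, and let $C_0$ be an arbitrary constant. The limiting data satisfy
\begin{align}
&|w\ff_b|\leq C_0\ \text{ and }\ w\ff_b\text{ is $C_0$-Lipschitz on }\R_+\times\gamma_-,\label{A1}\\
&\nm{\ff_i}_{L^\infty_w}\leq C_0\ \text{ and }\ \nm{\ff_i(\cdot+y,\cdot)-\ff_i}_{L^2(\R^6)}\leq C_0|y|^{\frac12}\ \text{ for all }y\in\R^3 .\label{A2}
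\end{align}
Condition \eqref{A2} allows data that are only piecewise Lipschitz in $x$. The data in \eqref{system} may equal $\ff_i,\ff_b$. More generally, they may be any functions that obey \eqref{A1}, \eqref{A2} and
\begin{align}\label{A3}
\nm{\ff_i^\e-\ff_i}+\sup_t|\ff_b^\e-\ff_b|_{\gamma_-}\leq C_0\e^{\frac12}.
\end{align}

\subsubsection{Normal Chart near Boundary}

Let $d(x)$ be the signed distance to $\p\Omega$, positive in $\Omega$, and put $\eta=d/\e$. In a collar $\{|d|<2d_0\}$ we have $x=\bar x-d\,n(\bar x)$ with $\bar x\in\p\Omega$. Fix a smooth cutoff $\chi_0(d)$ supported in this collar and equal to one for $|d|\leq d_0$. At $y\in\p\Omega$ the normal velocity is $\va=-v\cdot n(y)$.

\subsubsection{Asymptotic Expansion}

We expand
\begin{align}\label{expand}
f=f_1+f^B+R,\qquad f_1=\mh\Big(\rho_1+u_1\cdot v+\theta_1\frac{|v|^2-3}2\Big),
\end{align}
where $f^B$ is a boundary layer. For each $t$ and $y\in\p\Omega$, consider the Milne problem
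\begin{align}\label{milne}
\va\p_\eta\Phi+\lc\Phi=0,\qquad\Phi\big|_{\eta=0}=\ff_b(t,y,\cdot)\ \text{ for }\va>0,\qquad\lim_{\eta\to\infty}\Phi=\Phi_\infty(t,y)\in\nk .
\end{align}
Following \cite{OW}, we select its solution by two requirements:
\begin{align}\label{normal}
p[\Phi_\infty]=P(t)\ \text{ is independent of }y,\qquad\int_{\p\Omega}u[\Phi_\infty]\cdot n=0 .
\end{align}
The interior solution solves the INSF system
\begin{align}\label{fluid}
\left\{\begin{array}{l}
\rho_1+\theta_1=P(t),\qquad\nx\cdot u_1=0,\qquad f_1\big|_{\p\Omega}=\Phi_\infty,\\[3pt]
\p_tu_1+u_1\cdot\nx u_1-\gamma_1\Delta_xu_1+\nx\mathfrak p_1=0,\\[3pt]
\p_t\theta_1+u_1\cdot\nx\theta_1-\gamma_2\Delta_x\theta_1=\frac25P'(t),\\[3pt]
u_1(0)=u[\ff_i]-\nx\phi^I,\qquad\theta_1(0)=\vartheta[\ff_i]+\frac25P(0).
\end{array}\right.
\end{align}
Here $\phi^I$ is chosen so that $u_1(0)$ is divergence-free with normal trace $u[\Phi_\infty(0)]\cdot n$. Let $T_*\in(0,\infty]$ be the life span of the mild solution of \eqref{fluid} in $C_tL^4_x$; see Section \ref{sec:interior}.

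\subsubsection{Main Result}

\begin{theorem}[Diffusive Limit]\label{main}
There is $c_*=c_*(\Omega)>0$ with the following property. Assume \eqref{A1}--\eqref{A3}, and suppose that either
\begin{enumerate}
\item[(i)] $0<T<T_*$, or
\item[(ii)] $T=T_*=\infty$ and $\limsup_{t\to\infty}\nm{f_1(t)}_{L^\infty_w}<c_*$.
\end{enumerate}
Then there are $\e_0,C>0$ such that for $\e\in(0,\e_0)$, the problem \eqref{system} has exactly one solution up to time $T$ with $\sup_t\nm{f(t)}_{L^\infty_w}\leq\e^{-0.99}$. The density $\mathfrak F$ is nonnegative if its data are. For every interval $I\subset[0,T]$ of length at most one,
\begin{align}\label{rate}
\nm{\mu^{-\frac12}\mathfrak F-\mh-\e f_1}_{L^2(I\times\Omega\times\R^3)}\leq C\e^{\frac32},
\end{align}
and $\nm f_{L^2(I;L^\infty_w)}\leq C(\sigma)\e^{-\sigma}$ for every $\sigma>0$. Moreover, for each $\tau>0$, we have $f(t)\to f_1(t)$ in $L^2_{x,v}$ uniformly for $\tau\leq t\leq T$.
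\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
In the setting of Theorem \ref{main}, let $0<T_2\leq T$ be finite. If $\pk\ff_i\neq f_1(0)$, or if $\ff_b\not\equiv\Phi_\infty$ on $(0,T_2)\times\gamma_-$, then
\begin{align*}
\liminf_{\e\to0}\ \e^{-\frac32}\nm{\mu^{-\frac12}\mathfrak F-\mh-\e f_1}_{L^2((0,T_2)\times\Omega\times\R^3)}>0 .
\end{align*}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{OW} the data are small, $\ff_i$ is Lipschitz, and $\ff_b$ has three tangential derivatives. The initial datum is a truncated Hilbert expansion whose velocity satisfies $\nx\times(u\cdot\nx u-\gamma_1\Delta_xu)=0$, and $\ff_i$, $\ff_b(0)$, $\p_t\ff_b(0)$ all vanish on $\gamma_-$. Theorem \ref{main} gives the same rate without these conditions. Case (ii) applies whenever $C_0$ is small, with no decay of $\ff_b$ in time.
\end{remark}

\begin{remark}
The limit system in \cite{OW} is written without the term $\frac25P'$, and the two systems agree when $P$ is constant. The term describes heating by compression and cannot be dropped in general. For example, if $\ff_i=0$ and $\ff_b=P(t)\mh$ with $P(0)=0$, then $u_1=0$ and $\theta_1$ is driven by $P'$ alone.
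\end{remark}

\begin{remark}
We make no claim beyond $T_*$, for initial data that are merely bounded, or about the stationary problem.
\end{remark}

\section{Background and Methodology}

\subsection{Literature Review}

Without boundaries, the INSF limit is due to Bardos-Ukai \cite{BU} for small strong solutions and to Golse-Saint-Raymond \cite{GSR} for renormalized solutions. Gallagher-Tristani \cite{GT} showed that large strong solutions persist as long as the fluid solution does; see Carrapatoso-Gallagher-Tristani \cite{CGT} for data of low regularity. The strong-solution results rely on spectral analysis in Fourier variables.

For reflecting walls, Esposito-Guo-Kim-Marra \cite{EGKM} and Guo-Jung-Zhou \cite{GJZ} treat small strong solutions whose time derivative is bounded uniformly in $\e$. Jiang-Masmoudi \cite{JM} proved, for renormalized solutions, that boundary layers can damp sound waves.

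For the in-flow problem, Jiang-Zhang \cite{JZ} obtained Leray solutions when the boundary fluctuation vanishes in the limit, so that no leading-order layer appears. The closest work is \cite{OW}, which follows the neutron transport analysis of Guo-Wu \cite{GW}. We take three ideas from \cite{OW}: the normalization \eqref{normal}, the grazing cutoff combined with Hardy's inequality, and the pair of test functions in Lemma \ref{lem:dual}.

We also use Guo's $L^2$--$L^\infty$ method \cite{Guo} and Kawashima's compensating function \cite{Ka}. Strichartz estimates were brought to low Mach number limits in the whole space by Desjardins-Grenier \cite{DG}. Lemma \ref{lem:helm} is a Rellich-Morawetz estimate, related to the bounds for the interior impedance problem in \cite{BSW}.

\subsection{Difficulty}

The $L^2$--$L^6$--$L^\infty$ scheme of \cite{EGKM,OW} treats $\e\p_tf$ as a small source in a stationary problem. For general data $\e\p_tf$ has size at least one, so this step is lost. A higher-order expansion is not available either. Incompatible data emit a sound wave with a jump, which may focus and may graze the boundary.

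\subsection{Methodology}\leavevmode

\paragraph{\underline{Energy Estimate}} After extension by zero, the boundary flux is a source on $\p\Omega$, and the in-flow dissipation controls it. A whole-space compensating function then yields a parabolic $H^1$ bound on all scales larger than $\e$.

\paragraph{\underline{Kernel Estimate}} The pressure solves a wave equation with small boundary sources. A multiplier argument bounds the acoustic part of $R$ by $\e^{\frac12}$ in $L^2_{t,x}$. Duality with the Stokes system does the same for the incompressible part.

\paragraph{\underline{Dispersive Estimate}} We estimate time increments of $f$ instead of $\p_tf$. Whole-space Strichartz estimates on short time windows show that the fast acoustic part is small in $L^q_tL^\infty_x$, for some $q>2$.

\paragraph{\underline{$L^\infty$ Estimate}} The fluid part of the energy flux is $2pu$. Hence a small pressure gives a Caccioppoli inequality on cylinders slightly larger than the mean free path. A second duality argument then bounds $f$ in $L^q_tL^\infty_w$ by $\e^{-\sigma}$. Interpolation with the $L^2$ rate makes $f-f_1$ small in a Serrin class, which closes the argument.

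\section{Evolutionary Problem}

We assume the hypotheses of Theorem \ref{main} throughout, and $\e$ is small. \emph{All norms $L^s_t$ are uniformly local in time}; see Appendix \ref{app:norm}.

\subsection{Asymptotic Analysis}

\subsubsection{Milne Problem}

Put $\nm\Psi_\kappa^2=\int_0^\infty e^{2\kappa\eta}|\Psi|_\nu^2\,\ud\eta$ and $|h|_\pm^2=\int_{\pm\va>0}|\va|h^2\,\ud v$. We use the existence theorem of Bardos-Caflisch-Nicolaenko \cite{BCN}; see also \cite{CGS}. It states that for incoming data in $L^2(\nu\,\ud v)$ and any $M_f\in\R$, the problem \eqref{milne} has a unique solution with mass flux $-u[\Phi_\infty]\cdot n=M_f$, and that $\nm{\Phi-\Phi_\infty}_\kappa<\infty$ for small $\kappa>0$. We also need stability with respect to a source.

\begin{lemma}\label{lem:milne}
Fix $\kappa>0$ small. If $\nm\Psi_\kappa<\infty$, $\va\p_\eta\Psi+\lc\Psi=S$ and $Z\in\nk$, then
\begin{align*}
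|Z|+\nm\Psi_\kappa\ls|\Psi(0)+Z|_++|p[Z]|+\nm{\nu^{-1}S}_\kappa .
\end{align*}
\end{lemma}

\begin{proof}
Let $h=\Psi(0)+Z$ and $\Sigma=\nm{\nu^{-1}S}_\kappa$. Let $\nk_0=\{e\in\nk:\va e\perp\nk\}$ and $\mathcal W=\nk+\lc^{-1}(\va\nk_0)$. For $e\in\nk$ and $e_0\in\nk_0$,
\begin{align*}
\p_\eta\br{\va\Psi,e}_v=\br{S,e}_v,\qquad\p_\eta\br{\va\Psi,\lc^{-1}(\va e_0)}_v=-\br{\va\Psi,e_0}_v+\br{S,\lc^{-1}(\va e_0)}_v .
\end{align*}
Integrating from infinity, each $\br{\va\Psi,e}_v$ with $e\in\mathcal W$ is bounded by $C(\kappa)\Sigma$, both at $\eta=0$ and in $L^2(e^{2\kappa\eta}\ud\eta)$.

These moments separate the points of $\nk$. Indeed, if they all vanish for $e_0\in\nk$, then $e_0\in\nk_0$ and $\br{\va e_0,\lc^{-1}(\va e_0)}_v=0$, so $e_0=0$. Hence, with $C$ independent of $\kappa$,
\begin{align}\label{m1}
\nm\Psi_\kappa\leq C\Vert\Psi^\perp\Vert_\kappa+C(\kappa)\Sigma,\qquad|Z|\ls|h|_++|h|_-+\Sigma .
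\end{align}
Testing with $e^{2\kappa\eta}\Psi$ gives $\Vert\Psi^\perp\Vert_\kappa^2\leq C(|\Psi(0)|_+^2+\kappa\nm\Psi^2_\kappa+\Sigma\nm\Psi_\kappa)$. For small $\kappa$ this yields $\nm\Psi_\kappa\ls|h|_++|Z|+\Sigma$. Testing with $\Psi+Z$ gives
\begin{align}\label{m2}
|h|_-^2+2\int_0^\infty\br{\lc\Psi,\Psi}_v=|h|_+^2+2p[Z]\,u[Z]\cdot n+2\int_0^\infty\br{S,\Psi+Z}_v .
\end{align}
With \eqref{m1} we obtain $|Z|^2\ls|h|_+^2+\Sigma^2+(|p[Z]|+\Sigma)|Z|$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:milne}
The problem \eqref{milne}--\eqref{normal} has a unique solution. The functions $P$ and $\Phi_\infty$ are bounded and Lipschitz, and $\Psi_y:=\Phi-\Phi_\infty$ satisfies $\nm{\Psi_y}_\kappa+\nm{\p_t\Psi_y}_\kappa\ls1$.
\end{corollary}

\begin{proof}
For zero incoming data and $M_f=1$ we have $\Phi(0)\neq0$, so \eqref{m2} gives $p[\Phi_\infty]=-c_M<0$. By rotation invariance, $c_M$ does not depend on $y$. We may therefore prescribe $p[\Phi_\infty]=P$ instead of the flux. Then $M_f=M_f^0(t,y)-P/c_M$, where $M^0_f$ corresponds to $P=0$. The second condition in \eqref{normal} says that $P/c_M$ is the mean of $M_f^0$ over $\p\Omega$.

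Lemma \ref{lem:milne} gives the bounds and the Lipschitz dependence on $t$. To compare $y$ and $y'$, rotate the velocities through an angle $O(|y-y'|)$ so that the two normals agree. The incoming data then differ by $O(|y-y'|\br v^{-3})$, and the lemma applies again.
\end{proof}

\subsubsection{Boundary Layer}

We freeze the normal on patches of size $\e$. In this way no velocity derivative of $\Phi$ is needed.

\begin{proposition}\label{prop:layer}
There is a function $f^B$ supported in the collar such that, uniformly in $t$,
\begin{align*}
\nm{f^B}_\nu\ls\e^{\frac12},\qquad|f^B+\Phi_\infty-\ff_b|_{\gamma_-}\ls\e^{\frac12},\qquad\nm{(1+\eta)^2\nu^{-\frac12}\tc f^B}\ls1 .
\end{align*}
\end{proposition}

\begin{proof}
Fix $y$, write $\Psi=\Psi_y$, and let $G_\beta=\{|\va|\leq\beta\br v\}$. By \eqref{kernel}, $\int_{G_\beta}|k(v,v')|\,\ud v\ls\beta\br{v'}$. The Cauchy-Schwarz inequality then gives $|\mathbf 1_{G_\beta}K\Psi|_2^2\ls\beta|\Psi|_\nu^2$. Test $\va\p_\eta\Psi+\nu\Psi=K\Psi$ with $\mathbf 1_{G_\beta}e^{2\kappa\eta}\Psi$. Since the incoming value is $O(w^{-1})$, we find
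\begin{align}\label{grazing}
\nm{\mathbf 1_{G_\beta}\Psi}_\kappa^2+\nm{\mathbf 1_{G_\beta}\nu^{-1}\lc\Psi}_\kappa^2\ls\beta\qquad\text{for all }\beta>0 .
\end{align}

Choose $\beta=C\e$ so that $|n(x)-n(y)|\leq\beta/2$ for all $x\in\p\Omega\cap B_\e(y)$. Set $\widetilde\Psi_y=(1-\mathbf 1_{G_\beta})\Psi_y$. For such $x$, and with $\va'=-v\cdot n(x)$,
\begin{align*}
S_{x,y}:=\va'\p_\eta\widetilde\Psi_y+\lc\widetilde\Psi_y=\frac{\va-\va'}{\va}(1-\mathbf 1_{G_\beta})\lc\Psi+\mathbf 1_{G_\beta}\lc\Psi-\lc[\mathbf 1_{G_\beta}\Psi].
\end{align*}
The quotient is at most $2^{-j}$ on $G_{2^{j+1}\beta}\setminus G_{2^j\beta}$, so \eqref{grazing} gives $\nm{\nu^{-1}S_{x,y}}_\kappa\ls\e^{\frac12}$. Outside $G_\beta$ the velocities $\va$ and $\va'$ have the same sign. Hence $|\widetilde\Psi_y(0)-\Psi_x(0)|\ls w^{-1}(\e+\mathbf 1_{G_\beta})$ for $\va'>0$. Lemma \ref{lem:milne} at the point $x$, with $Z=0$, now yields
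\begin{align}\label{holder}
|\widetilde\Psi_y(0)-\Psi_x(0)|_++\Vert\widetilde\Psi_y-\Psi_x\Vert_\kappa\ls\e^{\frac12}.
\end{align}

Take a partition of unity $\zeta_i$ on $\p\Omega$, subordinate to balls $B_\e(y_i)$ of bounded overlap, with $|\nabla\zeta_i|\ls\e^{-1}$. Define $f^B=\chi_0\sum_i\zeta_i(\bar x)\widetilde\Psi_{y_i}(\eta,v)$. Since $\sum_i\nabla\zeta_i=0$,
\begin{align*}
\tc f^B=\e\p_tf^B+\sum_i\Big\{\e^{-1}\chi_0\zeta_iS_{\bar x,y_i}+\chi_0\,v\cdot\nx[\zeta_i(\bar x)]\big(\widetilde\Psi_{y_i}-\Psi_{\bar x}\big)+(v\cdot\nx\chi_0)\zeta_i\widetilde\Psi_{y_i}\Big\}.
\end{align*}
The three bounds follow from the estimate of $S_{x,y}$, \eqref{holder} and $\ud x\simeq\e\,\ud\eta\,\ud S$.
\end{proof}

\subsubsection{Interior Solution}\label{sec:interior}

Extend $\Phi_\infty$ to a function $Z(t,x)\in\nk$ on $\Omega$ as follows: $p[Z]=P(t)$, $\theta[Z]$ is harmonic, and $u[Z]$ solves the homogeneous steady Stokes system. Then $v\cdot\nx Z\perp\nk$, and by Appendix \ref{app:tools},
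\begin{align*}
\nm{Z(t)}_{W^{1,m}}+\nm{\p_tZ(t)}_{L^m}\leq C(m)\qquad(1<m<\infty).
\end{align*}
Put $\widetilde f_1=f_1-Z$, so that $p[\widetilde f_1]=0$. The mild form of \eqref{fluid} is
\begin{align*}
u[\widetilde f_1](t)&=e^{-\gamma_1t\mathbb A}\mathbb Pu[\ff_i-Z(0)]-\int_0^te^{-\gamma_1(t-s)\mathbb A}\mathbb P\big(\p_su[Z]+\nx\cdot(u_1\otimes u_1)\big)\ud s,\\
\vartheta[\widetilde f_1](t)&=e^{\gamma_2t\Delta}\vartheta[\ff_i-Z(0)]-\int_0^te^{\gamma_2(t-s)\Delta}\big(\p_s\vartheta[Z]+\nx\cdot(u_1\theta_1)\big)\ud s .
\end{align*}
By \eqref{smoothing}, the contraction principle gives a unique maximal solution in $C([0,T_*);L^4)$. If $C_0$ is small, it applies on all of $\R_+$.

Using \eqref{smoothing} successively with the exponent pairs $(2,5)$, $(\frac52,8)$ and $(4,m)$ raises the integrability. For small $C_0$ this gives $\nm{f_1(t)}_{L^\infty_w}\leq C(\Omega)C_0$ for $t\geq1$, so (ii) holds. In general, together with the linear energy estimate, it gives up to time $T$
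\begin{align}\label{f1}
\nm{f_1}_{L^\infty_tL^m_x}\leq C(m)\quad(m<\infty),\qquad\Vert\widetilde f_1\Vert_{L^2_tH^1_0}\ls1,\qquad\Vert D_h\widetilde f_1\Vert_{L^2_tL^2}\ls h^{\frac12},
\end{align}
where $D_hg(t):=g(t+h)-g(t)$. Also, $f_1$ is uniformly continuous in time with values in $L^2$.

\subsection{Remainder Equation}

Let $W:=f-Z-f^B=\widetilde f_1+R$. By \eqref{A3} and Proposition \ref{prop:layer},
\begin{align}\label{remainder}
\tc W=\Gamma[f,f]-v\cdot\nx Z-\e\p_tZ-\tc f^B,\qquad\nm{W(0)}\ls1,\qquad|W|_{\gamma_-}\ls\e^{\frac12}.
\end{align}

\subsubsection{A Priori Hypothesis}

Fix the numbers
\begin{align*}
\alpha=0.01,\qquad\frac1q=0.49,\qquad\frac1{q_*}=0.492,\qquad r_*=1000,\qquad\frac1{s_*}=\frac12-\frac3{2r_*},\qquad t_0=\e^{\frac74}.
\end{align*}
Thus $2<s_*<q_*<q$. Until Section \ref{sec:end}, except in Lemmas \ref{lem:inf} and \ref{lem:short}, we suppose that $f$ solves \eqref{system} on a finite interval $[0,T']$, with $2t_0\leq T'\leq T$, and that
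\begin{align}\label{H}
\nm f_{L^\infty_tL^\infty_w}\leq\e^{\alpha-1},\qquad\nm f_{L^q_tL^\infty_w}\leq\e^{-\frac12},\qquad\big\Vert|f-f_1|_\nu\big\Vert_{L^{q_*}_tL^{r_*}_x}\leq c_* .
\end{align}
No constant will depend on $T'$. Let $\bb(t)=\big\Vert|f|_\nu+|f_1|_\nu\big\Vert_{L^{r_*}_x}$. There is a fixed finite time $T_1$, equal to $T$ in case (i), such that
\begin{align}\label{serrin}
\nm\bb_{L^{q_*}_t}\ls1,\qquad\nm{\mathbf 1_{t>T_1}\bb}_{L_t^{q_*}}\leq C(\Omega)c_* .
\end{align}

\subsubsection{Conservation Laws}

If $\tc g=S$ in $\Omega$, then the zero extension satisfies $\tc g=S-(v\cdot n)g\,\ud S$ in $\R^3$. Let $H$ denote this right-hand side. With $\varpi=\langle g^\perp,\overline{\mathscr B}\rangle_v$ and $\varsigma=\langle g^\perp,\overline{\mathscr A}\rangle_v$, taking moments gives
\begin{align}\label{laws}
\begin{aligned}
\e\p_t\rho+\nx\cdot u&=\rho[H],&\qquad\e\p_tu+\nx p+\nx\cdot\varpi&=u[H],\\
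\e\p_tp+\tfrac53\nx\cdot u+\tfrac23\nx\cdot\varsigma&=p[H],&\e\p_t\vartheta+\tfrac25\nx\cdot\varsigma&=\vartheta[H].
\end{aligned}
\end{align}

Next, let $(\psi,\psi')\in H^1(0,t;L^2(\Omega))$ vanish at time $t$. Solve the backward problems
\begin{align}\label{dual}
-\p_s\phi-\gamma_1\Delta_x\phi+\nx\pi=\psi,\qquad\nx\cdot\phi=0,\qquad-\p_s\varphi-\gamma_2\Delta_x\varphi=\tfrac25\psi',
\end{align}
with $(\phi,\varphi)=0$ on $\p\Omega$ and at $s=t$, and with $\int_\Omega\pi=0$. Set
\begin{align*}
\Xi_1=\mh\Big(\phi\cdot v+\varphi\frac{|v|^2-5}2\Big),\qquad\Xi_2=\lc^{-1}[v\cdot\nx\Xi_1]=\nx\phi:\mathscr B+\nx\varphi\cdot\mathscr A .
\end{align*}

\begin{lemma}\label{lem:dual}
If $\tc g=S$, then
\begin{align*}
\int_0^t\!\!\int_\Omega(u\cdot\psi+\vartheta\psi')=\br{g,\Xi_1+\e\Xi_2}\big|_{s=0}+\int_0^t\Big(\br{S,\e^{-1}\Xi_1+\Xi_2}+\mathfrak e[g]\Big)\ud s,
\end{align*}
where
\begin{align*}
\mathfrak e[g]=\int_\Omega\big(u\cdot\nx\pi+\gamma_2\,p\,\Delta_x\varphi\big)+\br{g^\perp,(\e\p_s+v\cdot\nx)\Xi_2}-\int_\gamma g\,\Xi_2\,(v\cdot n).
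\end{align*}
\end{lemma}

\begin{proof}
Use Green's identity with the test function $\e^{-1}\Xi_1+\Xi_2$. The terms of order $\e^{-1}$ involving $g$ cancel, because $\lc\Xi_2=v\cdot\nx\Xi_1$ and $\Xi_1|_\gamma=0$. By \eqref{isotropy},
\begin{align*}
\br{\pk g,\p_s\Xi_1+v\cdot\nx\Xi_2}_v=u\cdot(\p_s\phi+\gamma_1\Delta_x\phi)+\tfrac52\big(\vartheta\p_s\varphi+\gamma_2\theta\Delta_x\varphi\big).
\end{align*}
Now insert \eqref{dual} and $\theta=\vartheta+\frac25p$.
\end{proof}

\subsection{Energy Estimate}

Define
\begin{align*}
\nm g_V^2=\nm{|D_x|\br{\e D_x}^{-1}g}^2+\e^{-2}\Vert g^\perp\Vert_\nu^2+\e^{-1}|g|_\gamma^2,\qquad\nm g_X=\nm g_{L^\infty_tL^2}+\nm g_{L^2_tV}.
\end{align*}
We use Hardy's inequality in the form
\begin{align}\label{hardy}
\nm{(d+\e)^{-1}z}_{L^2(\Omega)}\ls\nm{\nx z}_{L^2(\Omega)}+\e^{-\frac12}\nm z_{L^2(\p\Omega)}.
\end{align}
The mollification $J_\e g$ vanishes for $d<-\e$, so its trace on $\p\Omega$ is $O(\e^{\frac12}\nm{\nx J_\e g})$. Hence Plancherel's theorem and \eqref{hardy} give
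\begin{align}\label{V}
\nm{\nx J_\e g}+\e^{-1}\nm{g-J_\e\pk g}_\nu+\nm{(d+\e)^{-1}g}+\sup_y\frac{\nm{g(\cdot+y)-g}}{|y|+\e}\ls\nm g_V .
\end{align}
If $\tc g=S$, then \eqref{laws} and \eqref{surface} give $\nm{\e\p_tJ_\e\pk g}\ls\nm g_V+\nm{\pk S}$. Consequently
\begin{align}\label{shift}
\nm{D_hg}_{L^2_tL^2}\ls(\e+h/\e)\big(\nm g_X+\nm{\pk S}_{L^2_tL^2}\big)\qquad(0<h\leq1).
\end{align}

\begin{lemma}\label{lem:energy}
There is a quadratic form $\mathcal H(g)\simeq\nm g^2$ such that every solution of $\tc g=S$ obeys
\begin{align*}
\frac{\ud}{\ud t}\mathcal H(g)+c\nm g_V^2\leq2\e^{-1}\br{S,g}+C\e^{-1}|g|^2_{\gamma_-}+C\Vert\nu^{-\frac12}S\Vert^2 .
\end{align*}
\end{lemma}

\begin{proof}
Green's identity gives this with $\mathcal H=\nm g^2$, except for the first term of $\nm g_V^2$. To recover that term we use a compensating function as in \cite{Ka}. For $\omega\in\mathbb S^2$, let $B=(\mathbf I-\pk)(v\cdot\omega)\pk$, $e_0=\mh$ and $e_1=(v\cdot\omega)\mh$. Define the antisymmetric operator
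\begin{align*}
\mathcal Sg=(B^*-B)g+\beta\big(\br{g,e_1}_ve_0-\br{g,e_0}_ve_1\big).
\end{align*}
Since $|Bg|_2^2\simeq|u|^2+|\theta|^2$, for small $\beta>0$ we have
\begin{align*}
\operatorname{Re}\br{\mathcal S(v\cdot\omega)g,g}_v=|Bg|_2^2+\beta\big(\operatorname{Re}(p\bar\rho)-|u\cdot\omega|^2\big)+O(|g|_2|g^\perp|_2)\geq c|g|_2^2-C|g^\perp|_2^2 .
\end{align*}
Take the Fourier transform in $x$, with $\omega=\xi/|\xi|$ and $H'=S-\e^{-1}\lc g-(v\cdot n)g\,\ud S$. Then
\begin{align*}
\frac\e2\p_t\br{-i\mathcal S\hat g,\hat g}_v+|\xi|\operatorname{Re}\br{\mathcal S(v\cdot\omega)\hat g,\hat g}_v=\operatorname{Re}\langle-i\mathcal S\widehat{H'},\hat g\rangle_v .
\end{align*}
Multiply by $|\xi|\br{\e\xi}^{-2}$ and integrate. The first term is the derivative of a form bounded by $C\nm g^2$. The operator $\mathcal S$ involves finitely many Gaussian moments, so \eqref{surface} gives
\begin{align*}
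\Vert\br{\e\xi}^{-1}\mathcal S\widehat{H'}\Vert\ls\Vert\nu^{-\frac12}S\Vert+\e^{-1}\Vert g^\perp\Vert_\nu+\e^{-\frac12}|g|_\gamma .
\end{align*}
Adding a small multiple of the resulting inequality to Green's identity proves the lemma.
\end{proof}

\begin{proposition}\label{prop:energy}
Let $\widetilde f=f$ or $\widetilde f=f+f(\cdot+h)$. Suppose that $\tc g=\Gamma[\widetilde f,g]+S$ on an interval $[t',t'']$ where $\widetilde f$ is defined, and that $\pk S=S'+S''$. Then on this interval
\begin{align*}
\nm g_X+\Vert\nu^{-\frac12}\Gamma[\widetilde f,g]\Vert_{L^2_tL^2}\ls{}&\nm{g(t')}+\e^{-\frac12}\big\Vert|g|_{\gamma_-}\big\Vert_{L^2_t}+\Vert\nu^{-\frac12}S\Vert_{L^2_tL^2}\\
&+\nm{(1+\eta)S'}_{L^2_tL^2}+\e^{-1}\nm{S''}_{L^1_tL^2}.
\end{align*}
\end{proposition}

\begin{proof}
Split $g=(g-J_\e\pk g)+J_\e\pk g$. By \eqref{bilinear}, \eqref{H}, \eqref{V} and the Gagliardo-Nirenberg inequality,
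\begin{align*}
\Vert\nu^{-\frac12}\Gamma[f,g]\Vert\leq C(\Omega)\Big(\e^\alpha\nm g_V+\bb\nm g^{1-\frac3{r_*}}\nm g_V^{\frac3{r_*}}\Big),
\end{align*}
and likewise for $f(\cdot+h)$. Insert this in Lemma \ref{lem:energy}, and use $\pk\Gamma=0$ and \eqref{V}:
\begin{align*}
\frac{\ud\mathcal H}{\ud t}+c\nm g^2_V\leq C(\Omega)\Big(\widetilde\bb^{\,s_*}\mathcal H+\e^{-1}|g|_{\gamma_-}^2+\Vert\nu^{-\frac12}S\Vert^2+\nm{(1+\eta)S'}^2+\e^{-1}\nm{S''}\mathcal H^{\frac12}\Big).
\end{align*}
Here $\widetilde\bb$ is $\bb$ or $\bb+\bb(\cdot+h)$. By \eqref{V}, $\nm g_V^2\geq c(\Omega)\mathcal H$. By \eqref{serrin}, $\int_s^t\widetilde\bb^{\,s_*}\leq C+C(\Omega)c_*^{s_*}(t-s)$. For small $c_*$, Gronwall's inequality therefore has an exponentially decaying kernel, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:W}
We have $\nm W_X+\nm f_{L^\infty_tL^2}+\Vert\nu^{-\frac12}\Gamma[f,f]\Vert_{L^2_tL^2}\ls1$.
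\end{corollary}

\begin{proof}
In \eqref{remainder}, write $\Gamma[f,f]=\Gamma[f,W]+\Gamma[f,Z+f^B]$. We have $\Vert\nu^{-\frac12}\Gamma[f,Z+f^B]\Vert\ls\bb+\e^{\frac12}\nm f_{L^\infty_w}$, which is bounded in $L^2_t$. Apply Proposition \ref{prop:energy} with $S'=-\pk\tc f^B$ and $S''=-\e\p_tZ$.
\end{proof}

\subsection{Kernel Estimate}

\subsubsection{Estimate of the Acoustic Part}

\begin{lemma}\label{lem:helm}
Let $k\in\mathbb R$ and $N=|k|+2/d_0$. Suppose that $z\in C_c^\infty(\R^3)$ vanishes for $d<-1/N$, and that $(\Delta+k^2)z=G_1+G_2$ with $G_2$ supported in $\{|d|\leq1/N\}$. Then
\begin{align*}
\nm{\nabla z}+N\nm z\ls\nm{G_1}+N^{-\frac12}\nm{G_2}.
\end{align*}
\end{lemma}

\begin{proof}
We may take $z$ real. Call the two sides $\mathcal E$ and $\mathcal G$, and put
\begin{align*}
\mathcal B=N^{\frac12}\big\Vert|\nabla z|+N|z|\big\Vert_{L^2(|d|\leq1/N)}.
\end{align*}
Each multiplier below is $O(|\nabla z|+N|z|)$, so its pairing with $G_1+G_2$ is $O(\mathcal G(\mathcal E+\mathcal B))$.

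Pairing $(\Delta+k^2)z$ with $2x\cdot\nabla z+3z$ gives $-2\nm{\nabla z}^2$. Pairing it with $z$ gives $k^2\nm z^2-\nm{\nabla z}^2$. With Poincar\'e's inequality, we get
\begin{align}\label{h1}
\mathcal E^2\ls\mathcal G(\mathcal E+\mathcal B).
\end{align}

To bound $\mathcal B$, write $z'=\nabla d\cdot\nabla z$ and use the multiplier $\chi_0e^{-Nd}(2z'-Nz)$. The terms containing $N(|\nabla z|^2-k^2z^2)$ cancel. Up to $O(\mathcal E^2)$, what remains is
\begin{align*}
N\int\chi_0e^{-Nd}\big(2z'^2-Nzz'\big)=2N\int\chi_0\big|(e^{-Nd/2}z)'\big|^2+\frac{N^2}2\int\chi_0\big(e^{-Nd}z^2\big)' .
\end{align*}
The last term is $O(\mathcal E^2)$ after integration by parts. Since $z=0$ at $d=-1/N$, Poincar\'e's inequality along the normals and \eqref{h1} give
\begin{align*}
N^3\nm z^2_{L^2(|d|\leq2/N)}\ls\mathcal G(\mathcal E+\mathcal B).
\end{align*}
Finally use the multiplier $N\chi(Nd)^2z$, with $\chi=1$ on $[-1,1]$ and $\chi$ supported in $[-2,2]$. It gives the same bound for $N\nm{\nabla z}^2_{L^2(|d|\leq1/N)}$. Hence $(\mathcal E+\mathcal B)^2\ls\mathcal G(\mathcal E+\mathcal B)$.
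\end{proof}

Let $\Q=\nabla\Delta^{-1}\nabla\cdot$ be the projection onto gradients in $\R^3$.

\begin{proposition}\label{prop:acoustic}
We have $\nm{p[W]}_{L^2_tL^2}+\nm{\Q u[W]}_{L^2_tL^2(\R^3)}\ls\e^{\frac12}$.
\end{proposition}

\begin{proof}
Fix $I\subset[0,T']$ with $|I|\leq1$. Times within $\e$ of its endpoints contribute $O(\e^{\frac12})$. We may therefore multiply $W$ by a cutoff $\chi\in C_c^\infty(I)$ with $\nm{\e\chi'}_{L^2}\ls\e^{\frac12}$.

By \eqref{hardy} and Proposition \ref{prop:layer}, each moment of $\tc f^B$ is a functional on $H^1(\Omega)$ bounded by $\e\nm{\nabla z}+\e^{\frac12}\nm z_{L^2(\p\Omega)}$. By the Riesz theorem, it is a surface term plus a divergence. So \eqref{laws} shows that $\mathsf p=c_s^{-1}\chi p[W]$ and $\mathsf u=\chi u[W]$, with $c_s=\sqrt{5/3}$, solve
\begin{align*}
\big(\e\p_t\mathsf p+c_s\nx\cdot\mathsf u,\ \e\p_t\mathsf u+c_s\nx\mathsf p\big)=c_sF,\qquad F=(F_0,F')=F^1+a\,\ud S+\nx\cdot F^2 .
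\end{align*}
All terms are supported in $\overline\Omega$, and the space-time $L^2$ norms of $F^1$, $a$ and $\e^{-\frac12}F^2$ are $O(\e^{\frac12})$.

Take the Fourier transform in time, so that $\e\p_t$ becomes $ic_sk$. By \eqref{V} and \eqref{surface}, $(1-J_\e)(\mathsf p,\mathsf u)=O(\e)$ and $\e\p_tJ_\e(\mathsf p,\mathsf u)=O(1)$ in $L^2$. Hence the frequencies $|k|\geq\e^{-\frac12}$ contribute $O(\e^{\frac12})$. For the other frequencies it suffices to show that
\begin{align*}
\nm{\mathsf p}+\nm{\Q\mathsf u}\ls\mathcal F:=\Vert F^1\Vert+\nm a_{L^2(\p\Omega)}+N\Vert F^2\Vert,\qquad N=|k|+2/d_0 .
\end{align*}
We have $(\Delta+k^2)\mathsf p=\nabla\cdot F'-ikF_0$. Apply Lemma \ref{lem:helm} to $z=J_{1/N}\mathsf p$, with $G_2$ the contribution of $a$. By \eqref{surface}, $\nm{G_1}+N^{-\frac12}\nm{G_2}\ls N\mathcal F$. Thus $\nm z\ls\mathcal F$, which controls $\hat{\mathsf p}$ on $|\xi|\leq2N$.

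For $|\xi|\geq2N$, the equation gives $|\hat{\mathsf p}|\ls|\hat F|/|\xi|$. For every $\xi$, one of the two first-order equations gives $|\widehat{\Q\mathsf u}|\leq|\hat{\mathsf p}|+|\hat F|/|\xi|$. Finally, $\nm F_{\dot H^{-1}(\R^3)}\ls\mathcal F$ by the Sobolev and trace inequalities.
\end{proof}

\subsubsection{Estimate of the Incompressible Part}

\begin{proposition}\label{prop:rate}
We have $\nm{f-f_1}_{L^2_tL^2_\nu}\ls\e^{\frac12}$.
\end{proposition}

\begin{proof}
Since $R^\perp=W^\perp$ and $p[R]=p[W]$, only $u[R]$ and $\vartheta[R]$ remain to be estimated.

\paragraph{\underline{Weak Formulation}} Fix $t\leq T'$ and a function of norm one in $L^2(((t-1)_+,t)\times\Omega)$. Let $(\psi,\psi')$ be its forward time average over the length $h=\e^{\frac32}$. By \eqref{shift} and \eqref{f1}, this averaging changes the pairing with $(u[R],\vartheta[R])$ by $O(\e^{\frac12})$. Maximal $L^2$ regularity for \eqref{dual} gives, on $(t-j-1,t-j)$,
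\begin{align*}
\nm{(\phi,\varphi)}_{L^\infty H^1\cap L^2H^2}+\nm\pi_{L^2H^1}+h\nm{\p_s(\phi,\varphi)}_{L^2H^2}\leq C(\Omega)e^{-cj}.
\end{align*}
By \eqref{convection} and the choice of $Z$, the weak form of \eqref{fluid} reads
\begin{align*}
\int_0^t\!\!\int_\Omega\big(u[\widetilde f_1]\cdot\psi+\vartheta[\widetilde f_1]\psi'\big)=\br{\ff_i-Z(0),\Xi_1(0)}+\int_0^t\Big(\br{\Gamma[f_1,f_1]-v\cdot\nx Z,\Xi_2}-\br{\p_sZ,\Xi_1}\Big).
\end{align*}
Subtract this from Lemma \ref{lem:dual} for $W$. By \eqref{A3} and Proposition \ref{prop:layer}, the initial terms differ by $O(\e^{\frac12})$. So
\begin{align*}
\int_0^t\!\!\int_\Omega\big(u[R]\cdot\psi+\vartheta[R]\psi'\big)=O(\e^{\frac12})+\int_0^t\Big(\mathfrak e[W]-\br{\tc f^B,\e^{-1}\Xi_1+\Xi_2}+\br{\Gamma[f+f_1,f-f_1],\Xi_2}\Big).
\end{align*}

\paragraph{\underline{Source Term Estimates}} Extend $\pi$ to $H^1(\R^3)$, so that $\int_\Omega u\cdot\nx\pi=\int_{\R^3}\Q u\cdot\nx\pi$. Proposition \ref{prop:acoustic} and Corollary \ref{cor:W} give
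\begin{align*}
\int_0^t|\mathfrak e[W]|\ls\e^{\frac12}+\e^2h^{-1}\ls\e^{\frac12}.
\end{align*}
On each level surface of $d$ in the collar, the $L^2$ norm of $|\e^{-1}\Xi_1+\Xi_2|_\nu$ is $O((1+\eta)\nm{(\phi,\varphi)}_{H^2})$. By Proposition \ref{prop:layer}, the layer term is therefore $O(\e^{\frac12})$ as well.

The nonlinear term is at most $C\bb\nm{f-f_1}_\nu\nm{\nx(\phi,\varphi)}_{L^{2r_*/(r_*-2)}}$. The last factor belongs to $L^{2r_*/3}$ in time, with exponential decay, and $\frac1{s_*}+\frac12+\frac3{2r_*}=1$.

\paragraph{\underline{Synthesis}} By \eqref{serrin}, we can split $[0,T']$ into boundedly many intervals $[\tau_{j-1},\tau_j]$, on each of which $\nm\bb_{L^{s_*}_t}\leq C(\Omega)c_*$. Let $\omega_j$ be the $L^2_tL^2_\nu$ norm of $f-f_1$ on $[0,\tau_j]$. We have shown that
\begin{align*}
\omega_j\leq C\e^{\frac12}+C\omega_{j-1}+C(\Omega)c_*\omega_j .
\end{align*}
For small $c_*$, induction on $j$ completes the proof.
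\end{proof}

\subsection{Dispersive Estimate}

\subsubsection{Initial Layer}

The next two lemmas do not use \eqref{H}.

\begin{lemma}\label{lem:inf}
If $f$ solves \eqref{system} and $\nm f_{L^\infty_w}\leq\e^{\alpha-1}$ on $[0,t]$, then
\begin{align*}
\nm{f(t)}_{L^\infty_w}\ls1+\e^{-\frac32}\sup_{0\leq s\leq t}\sup_x\ e^{-c(t-s)/\e^2}\nm{f(s)}_{L^2(B_\e(x)\times\R^3)}.
\end{align*}
\end{lemma}

\begin{proof}
This is the argument of \cite{Guo}, kept local. Rescale $(t,x)$ by $(\e^2,\e)$, so that $(\p_t+v\cdot\nx+\nu)f=Kf+\e\Gamma[f,f]$. Let $c=\frac12\inf\nu$ and $\mathfrak m=\sup_{s\leq t}e^{-c(t-s)}\nm{f(s)}_{L^\infty_w}$. Integrate along the backward characteristic up to its first exit, and insert the resulting formula into $Kf$.

The data and $\Gamma$ contribute at most $C+C\e^\alpha\mathfrak m$ to $\mathfrak m$. With $k_w=|k(v,v')|w(v)/w(v')$, the remaining term at $(s,x,v)$ is at most
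\begin{align*}
\iint_{\tau,\tau'>0}\iint e^{-\nu(v)\tau-\nu(v')\tau'}k_w(v,v')k_w(v',v'')\,|wf|(s-\tau-\tau',x-\tau v-\tau'v',v'')\,\ud v''\ud v'\ud\tau'\ud\tau,
\end{align*}
where $f=0$ for negative times. By \eqref{kernel}, the region where $|v|>N$, or where one of $\tau'$, $|v-v'|$, $|v'-v''|$ lies outside $[N^{-1},N]$, contributes at most $C\mathfrak m/N$. Elsewhere the kernels are bounded. There the substitution $v'\mapsto x-\tau v-\tau'v'$ and the Cauchy-Schwarz inequality give $C(N)$ times the weighted supremum of the local $L^2$ norms. Take $N$ large and undo the scaling.
\end{proof}

\begin{lemma}\label{lem:short}
The solution exists on $[0,2t_0]$, and $\nm{f(t)}_{L^\infty_w}\ls\e^{-\frac38}$ there.
\end{lemma}

\begin{proof}
Work on a subinterval $[0,t]$ where $\nm f_{L^\infty_w}\leq t_0^{-\frac12}=\e^{-\frac78}$. Let $\chi=\exp(-\e^{-\frac34}|x-x_0|)$ and $g=\chi f$. Then $\tc g=\Gamma[f,g]+(v\cdot\nx\chi)f$, and Lemma \ref{lem:energy} gives
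\begin{align*}
\frac{\ud\mathcal H}{\ud t}\ls t_0^{-1}\mathcal H+\e^{\frac12},\qquad\mathcal H\big|_{t=0}\ls\e^{\frac94}.
\end{align*}
Hence $\nm g\ls\e^{\frac98}$, and Lemma \ref{lem:inf} improves the bound to $C\e^{-\frac38}$. The local theory in Appendix \ref{app:op} continues the solution up to $2t_0$.
\end{proof}

\subsubsection{Time Increments}

\begin{lemma}\label{lem:inc}
Let $\e^{1-\alpha}\leq\ell\leq\e^{-\alpha}$ and $0<h\leq\e\ell$.
\begin{enumerate}
\item[(a)] For $t\leq\min\{2\e\ell,T'\}$ we have $f=f^0+g$, with $|f^0|_\nu\ls1$ and $\nm g\ls\ell^{\frac12}$.
\item[(b)] On $[t_0,T'-h]$ we have $\nm{D_hf}_X\ls\min\{\ell^{\frac12},\ \ell\,t_0^{-\frac14}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ff_\ell=J_\ell(\mathbf 1_{d>2\ell}\ff_i^\e)$. It vanishes on $\p\Omega$. By \eqref{A2}, $\nm{\ff_\ell-\ff_i^\e}\ls\ell^{\frac12}$ and $\nm{\nx\ff_\ell}\ls\ell^{-\frac12}$. Put $f^0=e^{-t\lc/\e^2}\ff_\ell$, which is bounded by \eqref{semigroup}. Then
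\begin{align*}
\tc g=\Gamma[f,g]+S,\qquad S=\Gamma[f,f^0]-v\cdot\nx f^0 .
\end{align*}
On the given interval, Corollary \ref{cor:W} and \eqref{semigroup} yield
\begin{align*}
\Vert\nu^{-\frac12}S\Vert_{L^2_tL^2}\ls(\e\ell)^{\frac12}(1+\ell^{-\frac12})\ls\ell^{\frac12},\qquad\e^{-1}\nm{\pk S}_{L^1_tL^2}+\e^{-\frac12}\big\Vert|g|_{\gamma_-}\big\Vert_{L^2_t}\ls\ell^{\frac12}.
\end{align*}
Proposition \ref{prop:energy} proves (a).

(b) Let $t_1=\e^{2-\alpha}$. The spectral gap makes $D_hf^0(t_1)$ exponentially small, so (a) gives $\nm{D_hf(t_1)}\ls\ell^{\frac12}$. Moreover,
\begin{align}\label{difference}
\tc D_hf=\Gamma[f+f(\cdot+h),D_hf],\qquad|D_hf|_{\gamma_-}\ls h .
\end{align}
Proposition \ref{prop:energy} gives $\nm{D_hf}_X\ls\ell^{\frac12}$ on $[t_1,T'-h]$.

For the second bound we may assume $\ell\leq t_0^{\frac12}$. Let $N=\lceil t_0^{\frac12}/\ell\rceil$, so that $Nh\leq t_0$. We have the identity
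\begin{align*}
D_hf=\frac1ND_{Nh}f-\frac1N\sum_{j=1}^{N-1}D_hD_{jh}f .
\end{align*}
Use the first bound with $N\ell$ in place of $\ell$, and apply \eqref{shift} to $D_{jh}f$. This gives
\begin{align*}
\nm{D_hf}_{L^2(t_0/2,t_0;L^2)}\ls\big(t_0^{\frac12}N^{-1}+\ell\big)(N\ell)^{\frac12}\ls\ell\,t_0^{\frac14}.
\end{align*}
So $\nm{D_hf}\ls\ell\,t_0^{-\frac14}$ at some time in $(t_0/2,t_0)$. Apply Proposition \ref{prop:energy} to \eqref{difference} from that time.
\end{proof}

\subsubsection{Estimate of Sound Waves}

From now on $f$ is extended by zero to $t<0$, and $\Lambda=\log(1/\e)$. Write $U[g]=(p[g],\Q u[g])$.

\begin{proposition}\label{prop:disp}
Let $J_r$ have any fixed kernel in $C_c^\infty(\R^3)$. For $\e\leq r\leq1$ and $0<h\leq\e^{1-\alpha}r$,
\begin{align*}
\nm{J_rU[f-f(\cdot-h)]}_{L^q_tL^\infty(\R^3)}\ls\e^{0.004}.
\end{align*}
\end{proposition}

\begin{proof}
Put $\ell=\e^{-\alpha}r$.

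\paragraph{\underline{Times after $t_0+h$}} Let $g=D_hf$ on a subinterval of $[t_0,T'-h]$ of length at most one. Let $U_N$, $N\in2^{\mathbb Z}$, be the Littlewood-Paley pieces of $U[g]$. For $N\leq\e^{-1}$, \eqref{laws} and \eqref{surface} show that $U_N$ solves the acoustic system in the time $t/\e$ with a source $F_N$, where
\begin{align*}
\nm{F_N}_{L^2_tL^2}\ls(N\e)^{\frac12}\nm g_X,\qquad\nm{U_N}_{L^2_tL^2}\ls N^{-1}\nm g_X .
\end{align*}
On any time window $I'$, \eqref{strichartz} and Duhamel's formula give
\begin{align*}
\nm{U_N}_{L^q(I';L^\infty)}\ls\e^{\frac1q}N^{\frac32-\frac1q}\Big(\inf_{I'}\nm{U_N}+\e^{-1}\nm{F_N}_{L^1(I';L^2)}\Big).
\end{align*}
Use windows of length $\tau=\e^{\frac12}N^{-\frac32}$, and at most one shorter window. The $\ell^2$ sum of the brackets is at most
\begin{align*}
C\big(1+\tau^{-\frac12}N^{-1}+\tau^{\frac12}(N/\e)^{\frac12}\big)\nm g_X\ls(N\e)^{-\frac14}\nm g_X .
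\end{align*}
Since $q\geq2$, we obtain $\nm{U_N}_{L^q_tL^\infty}\ls\e^{0.24}N^{0.76}\nm g_X$.

For $N>\e^{-1}$ we have $\nm{U_N}_{L^2_tL^2}\ls\e\nm g_X$, so Bernstein's inequality gives $\nm{U_N}_{L^q_tL^\infty}\ls\e^{0.98}N^{\frac32}\nm g_X$. The operator $J_r$ supplies a factor $(1+Nr)^{-2}$. Summing over $N$ and using Lemma \ref{lem:inc}(b),
\begin{align*}
\nm{J_rU[g]}_{L^q_tL^\infty}\ls\e^{0.24}r^{-0.76}\,\ell^{0.76}t_0^{-0.13}=\e^{0.24-0.0076-0.2275}=\e^{0.0049}.
\end{align*}

\paragraph{\underline{Times before $t_0+h$}} Here we bound $J_rU[f]$ itself. The kernel of $J_r\Q$ is $O((r+|x|)^{-3})$, so this operator costs a factor $\Lambda$ on $L^\infty(\Omega)$. If $\e\ell\leq t_0$, Lemma \ref{lem:short} gives the bound $\Lambda t_0^{0.49}\e^{-\frac38}\ls\e^{0.4}$. Otherwise $\ell>\e^{\frac34}$, and Lemma \ref{lem:inc}(a) gives
\begin{align*}
(\e\ell)^{0.49}\big(\Lambda+r^{-\frac32}\ell^{\frac12}\big)\ls\e^{0.4}+\e^{0.475}\ell^{-0.51}\ls\e^{0.09}.&\qedhere
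\end{align*}
\end{proof}

\subsection{$L^\infty$ Estimate}

\begin{proposition}\label{prop:inf}
For $0<\sigma\leq\alpha$, we have $\nm f_{L^q_tL^\infty_w}+\e^{\frac2q}\nm f_{L^\infty_tL^\infty_w}\leq C(\sigma)\e^{-\sigma}$.
\end{proposition}

\begin{proof}
In this proof all moments refer to $f$, and constants may depend on $\sigma$. By \eqref{H}, we may take $\e$ small in terms of $\sigma$. Put
\begin{align*}
M=\e^{-2\sigma/5},\qquad\delta=M\e,\qquad\lambda=M^{\frac1{42}},\qquad\delta_1=\delta/\lambda .
\end{align*}

\paragraph{\underline{Step 1: Local Norms}} Let $I_j=(T'-(j+1)\delta^2,T'-j\delta^2]$ for $j\geq0$. For a sequence $(a_j)$, write $\nm{a_j}_*=\Vert\sum_ja_j\mathbf 1_{I_j}\Vert_{L^q_t}$. Define
\begin{align*}
[g]_s=\Big\Vert\sup_x\delta^{-1-\frac3s}\nm g_{L^2(I_j;L^s(B_\delta(x)))}\Big\Vert_*\quad(s=2,3),\qquad[g]_\p=\Big\Vert\sup_x\delta^{-2}\nm g_{L^2(I_j\times(\p\Omega\cap B_\delta(x)))}\Big\Vert_* .
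\end{align*}
For functions of $v$, we first take the norm $|\cdot|_\nu$ in the bulk and the $L^2(|v\cdot n|\ud v)$ norm on the boundary. Space translations and time delays are uniformly bounded for $[\cdot]_s$. Also $[g]_2\ls[g]_3\ls\nm g_{L^q_tL^\infty}$.

Take standard cutoffs $\chi_{j,x}$ equal to one on $I_j\times B_{2\delta}(x)$ and supported in $(I_{j+1}\cup I_j)\times B_{3\delta}(x)$. Put
\begin{align*}
A=[f]_2,\qquad E=M+\Big\Vert\sup_x\delta^{-\frac32}\nm{\chi_{j,x}f}_X\Big\Vert_*,\qquad Y=1+\Big\Vert\sup_{I_j}\nm f_{L^\infty_w}\Big\Vert_* .
\end{align*}
These are finite by \eqref{H}. From the definition of $X$, \eqref{V} and Lemma \ref{lem:inf},
\begin{gather}
[f^\perp]_2\ls M^{-1}E,\qquad[f]_\p\ls M^{-\frac12}E,\qquad Y\ls M^{\frac32}E,\label{l1}\\
[\pk f(\cdot+y)-\pk f]_2+[\mathbf 1_{d\leq r}\pk f]_2\ls\frac r\delta E\qquad\text{for }\e\leq r\leq\delta,\ |y|\leq r .\label{l2}
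\end{gather}
We shall prove that $E\ls M$. This gives $Y\ls M^{\frac52}=\e^{-\sigma}$. The proposition follows, since $\nm f_{L^q_tL^\infty_w}\leq Y$ and $\nm f_{L^\infty_tL^\infty_w}\leq\delta^{-\frac2q}Y$.

\paragraph{\underline{Step 2: Acoustic Part}} Let $r_j=2^j\e$ for $0\leq j\leq N$, where $\frac12<r_N\leq1$. Let $\bar g_j(t)$ be the mean of $g$ over $(t-\e^{1-\alpha}r_j,t)$. For $U=U[f]$, we have
\begin{align*}
J_\e U=\sum_{j<N}(J_{r_j}-J_{r_{j+1}})\bar U_j+\Big\{J_\e(U-\bar U_0)+\sum_{j<N}J_{r_{j+1}}(\bar U_j-\bar U_{j+1})+J_{r_N}\bar U_N\Big\}.
\end{align*}
By Proposition \ref{prop:disp} and Corollary \ref{cor:W}, the expression in braces is $O(1)$ in $L^q_tL^\infty$. For the first sum we average \eqref{laws} in time. The terms with $\e\p_t$ then become $O(\e^\alpha r_j^{-1}Y)$ in $L^q_tL^\infty$. Note that $\e^\alpha Y\ls M^{-1}E$.

For $p$ we avoid the boundary. By the interior cone condition, $\Omega$ is a finite union of pieces, each with a kernel $\jmath\in C_c^\infty(B_1)$ of integral one such that $x-ry\in\Omega$ for $x$ in the piece, $y\in\operatorname{supp}\jmath$ and $0<r\leq1$. On this piece
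\begin{align*}
\p_rJ_r\bar p_j(x)=-\int\jmath(y)\,y\cdot\nx\bar p_j(x-ry)\,\ud y .
\end{align*}
Insert the momentum equation, which has no source inside $\Omega$, and integrate the term $\nx\cdot\varpi$ by parts. This bounds the $j$th summand in $[\cdot]_2$ by $C([f^\perp]_2+\e^\alpha Y)$. Using \eqref{l2} for $p-J_\e p$, we conclude that
\begin{align}\label{l3}
[p]_2\ls\Lambda M^{-1}E .
\end{align}

For $\Q u$, and in the rest of the proof, we use the radial kernel. By Newton's theorem, the kernel $\mathcal K_r$ of $(J_r-J_{2r})\nabla\Delta^{-1}$ is $O(r^{-2}\mathbf 1_{B_{2r}})$. By the mass equation, the $j$th summand is $-\mathcal K_{r_j}*(\bar a_j\ud S)+O(\e^\alpha Y)$, where $a$ is the mass flux through $\p\Omega$.

We claim that $[\mathcal K_r*(a\,\ud S)]_3\ls[a]_\p$. For $r\geq\delta$, this follows from the Cauchy-Schwarz inequality, after covering $\p\Omega\cap B_{3r}$ by $O(r^2/\delta^2)$ balls of radius $\delta$. For $r\leq\delta$, it follows from the uniform bound $L^2(\p\Omega)\to L^3(\R^3)$, which interpolates the bounds $r^{\frac12}$ into $L^2$ and $r^{-1}$ into $L^\infty$. Hence $[J_\e\Q u]_3\ls\Lambda M^{-\frac12}E$.

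Finally, $[g]_3\ls[g]_2^{\frac23}Y^{\frac13}$ for $g=f^\perp$, $p$ and $u-J_\e u$. Altogether,
\begin{align}\label{l4}
[f^\perp]_3+[p]_3+[u-J_\e u]_3+[J_\e\Q u]_3+[f]_\p\ls\Lambda M^{-\frac16}E .
\end{align}

\paragraph{\underline{Step 3: Caccioppoli Inequality}} Apply Lemma \ref{lem:energy} to $g=\chi_{j,x}f$, whose source is $\Gamma[f,g]+(\e\p_t\chi_{j,x}+v\cdot\nx\chi_{j,x})f$. We have $|f|_\nu\ls\delta^{-1}$ by \eqref{H}, and
\begin{align*}
\br{vf,f}_v=2pu+O(|f|_\nu|f^\perp|_\nu).
\end{align*}
The initial and in-flow data contribute $O(M\delta^3)$. Absorbing the terms with $g^\perp$, we get
\begin{align*}
\nm g_X^2\ls M\delta^3+\int_{I_{j+1}\cup I_j}\int_{B_{3\delta}(x)}\Big(\delta^{-2}|f|_\nu^2+(\e\delta)^{-1}|f|_\nu|p|\Big).
\end{align*}
Therefore $E\ls M+A+(MA[p]_2)^{\frac12}$. By \eqref{l3},
\begin{align}\label{l5}
E\ls M+\Lambda A .
\end{align}

\paragraph{\underline{Step 4: Incompressible Part}} Take $\zeta\in C_c^\infty(0,1)$ of integral one, and let
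\begin{align*}
\mathfrak Mg(t,x)=\int\zeta(\tau)J_{\delta_1}g(t-\delta_1^2\tau,x)\,\ud\tau .
\end{align*}
Fix $t\in I_{j_0}$ and $x$. Each component of $\mathfrak M(u,\vartheta)(t,x)$ is the left side of Lemma \ref{lem:dual} for $g=f$. The corresponding $(\psi,\psi')$ is a bump of integral one and parabolic size $\delta_1$.

Fix $m>1$, depending only on $\sigma$, with $\e^{-3(1-1/m)}\leq\lambda$. With $\tau=t-s$,
\begin{align}\label{green}
\nm{\p_s^i(\phi,\varphi)}_{W^{l,m}}+\mathbf 1_{l\geq2}\nm{\p_s^i\pi}_{W^{l-1,m}}\leq C(i)\lambda e^{-c\tau}(\tau+\delta_1^2)^{-i-\frac l2},\qquad i\geq0,\ 0\leq l\leq3 .
\end{align}
For $l=0$ this follows from Duhamel's formula. The time derivatives fall on the bump if $\tau\leq2\delta_1^2$, and on the semigroup otherwise. Elliptic regularity then gives $l=2$, interpolation gives $l=1$, and elliptic regularity gives $l=3$.

The initial term in Lemma \ref{lem:dual} is thus $O(\lambda)$. By the Gagliardo-Nirenberg inequality, the nonlinear term is at most
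\begin{align*}
C\lambda\int_0^te^{-c\tau}\tau^{-\frac12-\frac3{r_*}}\bb(t-\tau)^2\,\ud\tau .
\end{align*}
By Young's inequality this is $O(\lambda)$ in $L^q_t$, since $\frac2{q_*}+\frac12+\frac3{r_*}=1.487<1+\frac1q$.

In $\mathfrak e[f]$, extend $\pi$ to $\R^3$ with compact support. We may then replace $u$ by $(u-J_\e u)+J_\e\Q u$. Now each term of $\mathfrak e[f]$ pairs a function $g$ from \eqref{l4} with a derivative $z$ of $(\phi,\varphi,\pi)$. Let $g_j$ be the sequence that defines the norm of $g$ in \eqref{l4}.

Cover space by balls $B$ of radius $\delta$. On each ball use the scaled embedding $W^{1,1}\subset L^{\frac32}$. For the boundary term use instead $W^{1,1}\subset L^2$ on $\p\Omega$ and the $L^1$ trace theorem. Bound the supremum over $I_j$ on each ball by $\int_{I_j}(\delta^{-2}\nm z+\nm{\p_sz})$, and sum over $B$. By \eqref{green} and $\e\leq\delta_1$, the interval $I_j$ contributes at most
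\begin{align*}
Cg_j\sum_{i,l\in\{0,1\}}\ \sup_{s\in I_j,\,s\leq t}\lambda e^{-c\tau}\Big(\frac{\delta^2}{\tau+\delta_1^2}\Big)^{1+i+\frac l2}\ls g_j\,\frac{\lambda^6e^{-c(j-j_0)\delta^2}}{1+j-j_0}.
\end{align*}
These coefficients do not depend on $x$, and their sum over $j\geq j_0$ is $O(\lambda^6\Lambda)$. Since $\lambda^6M^{-\frac16}=\lambda^{-1}$, \eqref{l4} gives
\begin{align}\label{l6}
\nm{\mathfrak M(u,\vartheta)}_{L^q_tL^\infty}\ls\lambda+\Lambda^2\lambda^{-1}E .
\end{align}

\paragraph{\underline{Step 5: Synthesis}} By \eqref{l2}, both $\mathbf 1_{d\leq\delta_1}(u,\vartheta)$ and $(1-J_{\delta_1})(u,\vartheta)$ are $O(\lambda^{-1}E)$ in $[\cdot]_2$. Where $d>\delta_1$, the equations \eqref{laws} mollified by $J_{\delta_1}$ contain no surface term. Integrating them in time gives
\begin{align*}
\big[\mathbf 1_{d>\delta_1}(J_{\delta_1}-\mathfrak M)(u,\vartheta)\big]_2\ls1+\frac{\delta_1}\e\big([p]_2+[f^\perp]_2\big)\ls\Lambda\lambda^{-1}E,
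\end{align*}
where the constant accounts for the jump at $t=0$. With \eqref{l1}, \eqref{l3} and \eqref{l6}, we obtain $A\ls\lambda+\Lambda^2\lambda^{-1}E$. Insert this in \eqref{l5}. Since $\Lambda^3\lambda^{-1}\to0$, we conclude that $E\ls M$.
\end{proof}

\subsection{Remainder Estimate}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:short}, \eqref{H} holds with $T'=2t_0$. Suppose that it holds for some $T'$, and take $\sigma=\frac1{4000}$. Proposition \ref{prop:inf} gives
\begin{align*}
\nm f_{L^\infty_tL^\infty_w}\ls\e^{-0.98-\sigma},\qquad\nm f_{L^q_tL^\infty_w}\ls\e^{-\sigma}.
\end{align*}
H\"older's inequality, Proposition \ref{prop:rate} and \eqref{f1} give
\begin{align*}
\big\Vert|f-f_1|_\nu\big\Vert_{L^{q_*}_tL^{r_*}_x}\ls\big\Vert|f-f_1|_\nu\big\Vert^{0.001}_{L^2_tL^2_x}\big\Vert|f-f_1|_\nu\big\Vert^{0.999}_{L^q_tL_x^{2000}}\ls\e^{\sigma}.
\end{align*}

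The local theory extends $f$ by a time $c\e^2$, with $\nm f_{L^\infty_w}\ls\e^{-0.98-\sigma}$. This adds $O(\e^{-\sigma})$ to the second norm in \eqref{H} and $O(\e^{0.004-\sigma})$ to the third. Hence \eqref{H} holds up to $\min\{T'+c\e^2,T\}$, for all $\e$ below a threshold independent of $T'$. By induction it holds up to time $T$.

Propositions \ref{prop:rate} and \ref{prop:inf} now give \eqref{rate} and the $L^2_tL^\infty_w$ bound. Uniqueness and positivity are part of the local theory.

For the last assertion, let $\mathfrak w$ be the modulus of continuity of $f_1$ in $L^2$, and let $0<h\leq h_0:=\e^{\frac23}$. We may assume $\tau\leq1$. By \eqref{rate}, $\nm{D_hf}\ls(\e/\tau)^{\frac12}+\mathfrak w(h_0)$ at some time in $(\tau/4,\tau/2)$. By \eqref{difference} and Proposition \ref{prop:energy}, the same bound plus $C\e^{\frac16}$ holds at all later times. The mean of $f-f_1$ over $(t-h_0,t)$ is $O(\e^{\frac16})$ in $L^2$, again by \eqref{rate}. Together these give the uniform convergence.
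\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $\nm{f-f_1}_{L^2((0,T_2)\times\Omega\times\R^3)}=o(\e^{\frac12})$ along a sequence $\e\to0$.

For $\zeta\in C_c^\infty(\Omega;\nk)$, \eqref{laws} and Corollary \ref{cor:W} give $|\frac{\ud}{\ud t}\br{f,\zeta}|\leq C(\zeta)\e^{-1}$. Average $\br{f-f_1,\zeta}$ over $(0,\beta\e)$ and let $\e\to0$. We find $|\br{\ff_i-f_1(0),\zeta}|\leq C(\zeta)\beta$ for every $\beta>0$. Hence $\pk\ff_i=f_1(0)$.

Next let $\zeta\in C_c^1((0,T_2)\times\gamma_-)$, and test \eqref{system} with $\zeta_\e=\chi_0e^{-\eta}\zeta(t,\bar x,v)$. Since $\nm{\zeta_\e}_\nu\ls\e^{\frac12}$, the nonlinear term tends to zero by Corollary \ref{cor:W}. Replacing $f$ by $f_1$ in the other volume terms costs $\e^{-\frac12}o(\e^{\frac12})$. As $\lc f_1=0$ and $f_1\in L^2_tH^1$, integrating back by parts gives in the limit
\begin{align*}
\int_0^{T_2}\!\!\int_{\gamma_-}(\ff_b-\Phi_\infty)\,\zeta\,|v\cdot n|=0 .
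\end{align*}
Thus $\ff_b=\Phi_\infty$ on $(0,T_2)\times\gamma_-$. Both alternatives in the theorem fail, which is a contradiction.
\end{proof}

\appendix

\section{Linearized Boltzmann Operator}\label{app:op}

Let $Q$ be the symmetrized hard-sphere operator. Set $\Gamma[g,h]=\mu^{-\frac12}Q[\mh g,\mh h]$ and $\lc g=-2\Gamma[\mh,g]=\nu g-Kg$. The following facts are classical \cite{Gl,GPS,Guo}.

The operator $\lc$ is self-adjoint and commutes with rotations. Its null space is $\nk=\mh\operatorname{span}\{1,v,|v|^2\}$, and $\pk\Gamma=0$. We have $\nu\simeq\br v$ and $\br{\lc g,g}_v\simeq|g^\perp|^2_\nu$. The kernel $k$ of $K$ and the operator $\Gamma$ satisfy
\begin{gather}
|k(v,v')|\big(1+w(v)/w(v')\big)\ls|v-v'|^{-1}e^{-c|v-v'|^2},\label{kernel}\\
|\nu^{-\frac12}\Gamma[g,h]|_2\ls|g|_\nu|h|_\nu,\qquad\nm{\nu^{-1}\Gamma[g,h]}_{L^\infty_w}\ls\nm g_{L^\infty_w}\nm h_{L^\infty_w}.\label{bilinear}
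\end{gather}
The last bound holds for the gain and loss parts separately. Since $|g|_\nu^2\simeq|g|_2^2+\br{\lc g,g}_v$, the spectral theorem gives
\begin{align}\label{semigroup}
|e^{-\tau\lc}g|_\nu\ls|g|_\nu,\qquad\int_0^\tau|e^{-s\lc}g|_\nu^2\,\ud s\ls(1+\tau)|g|^2_2 .
\end{align}

Put $\overline{\mathscr A}=\frac12v(|v|^2-5)\mh$ and $\overline{\mathscr B}=(v\otimes v-\frac13|v|^2\mathbf I)\mh$, and let $\mathscr A=\lc^{-1}\overline{\mathscr A}$, $\mathscr B=\lc^{-1}\overline{\mathscr B}$. The constants $\gamma_1,\gamma_2>0$ are defined by
\begin{align}\label{isotropy}
\langle\mathscr B_{ij},\overline{\mathscr B}_{kl}\rangle_v=\gamma_1\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad\langle\mathscr A_i,\overline{\mathscr A}_j\rangle_v=\tfrac52\gamma_2\delta_{ij}.
\end{align}
For $g\in\nk$ we have $\Gamma[g,g]=\frac12\lc[\mu^{-\frac12}g^2]$, and therefore
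\begin{align}\label{convection}
\br{\Gamma[g,g],\mathscr B}_v=u\otimes u-\tfrac13|u|^2\mathbf I,\qquad\br{\Gamma[g,g],\mathscr A}_v=\tfrac52\theta u .
\end{align}

\paragraph{\underline{Local Theory}} Solutions of \eqref{system} are understood along characteristics. Let $\mathfrak m=\nm{f(t')}_{L^\infty_w}+C_0$, and suppose that $\e\mathfrak m$ is small. As in \cite{Guo}, iterate with the gain term and the collision frequency evaluated at the previous step. By \eqref{kernel} and \eqref{bilinear}, this is a contraction on the ball of radius $2\mathfrak m$ in $L^\infty([t',t'+c\e^2];L^\infty_w)$, with $c$ universal. The iteration preserves $\mathfrak F\geq0$. The same estimates give uniqueness among solutions for which $\e\nm f_{L^\infty_w}$ is small.

\section{Inner Products and Norms}\label{app:norm}

Let $\gamma=\p\Omega\times\R^3$ and $\gamma_\pm=\{\pm v\cdot n>0\}$. The norms $|\cdot|_\gamma$ and $|\cdot|_{\gamma_\pm}$ are $L^2$ norms for the measure $|v\cdot n|\,\ud v\,\ud S$, where $\ud S$ is surface measure.

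The brackets $\br{\cdot,\cdot}_v$ and $\br{\cdot,\cdot}$ are the $L^2$ products in $v$ and in $(x,v)$, with norms $|\cdot|_2$ and $\nm\cdot$. We also use $\nm\cdot$ for the $L^2$ norm of functions of $x$ alone. Set $|g|_\nu=|\nu^{\frac12}g|_2$, $\nm g_\nu=\nm g_{L^2_\nu}=\Vert\nu^{\frac12}g\Vert$ and $\nm g_{L^\infty_w}=\operatorname{ess\,sup}_{x,v}|wg|$.

For a Banach space $\mathcal X$, we write
\begin{align*}
\nm g_{L^s_t\mathcal X}=\sup_{|I|\leq1}\nm g_{L^s(I;\mathcal X)},
\end{align*}
where $I$ runs over subintervals of the time interval under consideration.

Finally, $J_rg(x)=\int\jmath(y)g(x-ry)\,\ud y$. Unless stated otherwise, $\jmath\in C_c^\infty(B_{1/2})$ is radial, nonnegative and of integral one. Then the symbol of $J_r$ is at least $\frac12$ for $|\xi|\leq2/r$. By duality with the trace inequality, for $l\geq0$ and $0<r\ls1$,
\begin{align}\label{surface}
r^l\Vert\nabla^lJ_r(a\,\ud S)\Vert+\Vert\br{rD_x}^{-1}(a\,\ud S)\Vert\leq C(l)\,r^{-\frac12}\nm a_{L^2(\p\Omega)}.
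\end{align}
The same bound holds for the Littlewood-Paley projection at any frequency $1/r$.

\section{Symbols, Constants and Quoted Estimates}\label{app:tools}

We write $a\ls b$ for $a\leq Cb$. The constant may depend on $\Omega$, $C_0$, $T$ and $f_1$, but not on $\e$ or $T'$. Constants written $C(\Omega)$ depend only on the domain and the collision kernel.

\paragraph{\underline{Stokes System}} Let $1<m<\infty$. Consider the steady Stokes system in the $C^3$ domain $\Omega$. With force $\psi$ and zero boundary values,
\begin{align*}
\nm\phi_{W^{l+2,m}}+\nm\pi_{W^{l+1,m}}\leq C\nm\psi_{W^{l,m}}\qquad(l=0,1).
\end{align*}
With zero force and boundary values $b$ of zero total flux, $\nm\phi_{W^{1,m}}\leq C\nm b_{W^{1-1/m,m}(\p\Omega)}$. See \cite[Chapter IV]{Ga}. In the second case, duality with the first gives $\nm\phi_{L^m}\leq C\nm b_{L^\infty}$.

Let $\mathbb P$ be the Leray projection of $\Omega$, and let $\mathbb A=-\mathbb P\Delta$ with no-slip condition. Then $e^{-t\mathbb A}$ is an exponentially decaying analytic semigroup on $\mathbb PL^m$ \cite{FS}. Elliptic regularity, interpolation and duality give, for $1<m_1\leq m_2\leq\infty$ with $m_1<\infty$,
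\begin{align}\label{smoothing}
\Vert e^{-t\mathbb A}\mathbb PG\Vert_{L^{m_2}}+t^{\frac12}\Vert e^{-t\mathbb A}\mathbb P\nabla\cdot G\Vert_{L^{m_2}}\leq Ce^{-ct}t^{-\frac32(\frac1{m_1}-\frac1{m_2})}\nm G_{L^{m_1}}.
\end{align}
The corresponding statements hold for the Dirichlet Laplacian.

\paragraph{\underline{Wave Equation}} Let $q>2$, and let $z\in L^2(\R^3)$ have frequencies $|\xi|\simeq N$. The Strichartz estimate \cite{KT} and Bernstein's inequality give
\begin{align}\label{strichartz}
\Vert e^{\pm is|D|}z\Vert_{L^q(\R;L^\infty(\R^3))}\leq C(q)N^{\frac32-\frac1q}\nm z .
\end{align}

\end{document}
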